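# Optimal strong approximation of SDEs with Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an α-Hölder drift and an elliptic $C^{1+\alpha}$ diffusion coefficient, we show that the Milstein scheme has strong error $O(n^{-(1+\alpha)/2})$ in every dimension. No algorithm does better, even if it adaptively chooses arbitrary linear functionals of the Brownian path. This answers a question of Ellinger, Müller-Gronbach and Yaroslavtseva. For scalar equations with an elliptic β-Hölder diffusion coefficient, $1/2\le\beta<1$, we show that the Gyöngy–Rásonyi bounds for the Euler scheme at the final time are optimal, in every $L^p$, among all methods with fixed nodes. For $\beta=1/2$ the logarithmic rate is optimal even among adaptive methods.

## 1. Introduction

Consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R^d,\quad t\in[0,1],\tag{1}$$
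where $W$ is an $m$-dimensional Brownian motion. We ask how well $X_1$ can be approximated from $n$ pieces of information about $W$ when the coefficients are only Hölder continuous. Functions in $C^s$ are bounded by convention. All equations below are strongly well posed by [V, YW].

### 1.1 Previous results

**Irregular drift.** For additive noise and $b\in C^\alpha$, the Euler scheme has rate $(1+\alpha)/2-\epsilon$ [BDG]. The same holds for bounded drifts of Sobolev regularity α [DGL]. Gerencsér, Lampl and Ling [GLL] obtained this rate for the Milstein scheme with $b\in C^\alpha$ and elliptic $\sigma\in C^3$.

Ellinger, Müller-Gronbach and Yaroslavtseva [EMY1, EMY2] proved that the exponent cannot be improved using values of $W$ at *fixed* times and integrals of $W$ over *fixed* intervals. The paper [EMY2] also has an ε-free upper bound for a transformed scalar scheme.

The restriction to fixed nodes matters. For piecewise smooth discontinuous drifts, adaptivity raises the rate from $3/4$ to $1$ [MY, Y2]. Whether the lower bound for rough drifts extends to adaptive methods is described in [EMY1] as "open so far and a challenging question". The adaptive bounds at the final time in [HHM] require locally smooth coefficients and are of order $1/n$.

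**Irregular diffusion.** Let $d=m=1$, $b=0$, $\inf\sigma>0$ and $\sigma\in C^\beta$ with $1/2\le\beta<1$. Gyöngy and Rásonyi [GR] (see also [NT]) proved that the Euler scheme with $n\ge2$ steps satisfies
$$\mathbb E|X_1-X^{\mathrm{Euler},n}_1|^p\le C_p\,\varepsilon_n,\qquad 
\varepsilon_n:=\begin{cases}n^{-(\beta-1/2)},&\beta>1/2,\\ 1/\log n,&\beta=1/2.\end{cases}\tag{2}$$
This is stated there for $p=1$ and $p\ge2$, and so holds for all $p\ge1$. I know of no matching lower bound, even for the Euler scheme itself. The examples of slow convergence in [HJ, Y1] have degenerate noise.

### 1.2 Methods and rough coefficients

A *method* knows the coefficients exactly and may use a random element $U$ independent of $W$. It asks questions about $W$ one at a time. Each question, the decision to stop, and the output $\hat X$ are measurable functions of $U$ and the earlier answers. Its *cost* is $\mathbb E\nu$, where ν is the number of questions. For scalar $W$ we distinguish three increasing classes.

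- A *fixed-node method* observes $W$ at deterministic times.
- An *adaptive method* observes $W$ at sequentially chosen times.
- A *linear-information method* observes Wiener integrals $\int_0^1f\,dW$ for sequentially chosen $f\in L^2[0,1]$.

The last class covers point values, time integrals, and Fourier or wavelet coefficients. We define the Wiener integrals by their Haar series. These converge almost surely also for sequentially chosen $f$: given the earlier answers, the Haar coefficients of $dW$ are a standard Gaussian sequence plus an $\ell^2$ correction.

For $\alpha\in(0,1)$ and $\kappa\ge0$ put $\omega(r)=r^\alpha(\log(e/r))^{-\kappa}$, $0<r\le1$. A bounded function $f:\mathbb R\to\mathbb R$ is **ω-rough on an open interval $J$** if, for intervals $I$ of length at most 1,
$$\operatorname{osc}_If\le C\omega(|I|)\ \text{ for all } I,\qquad \operatorname{osc}_If\ge c\,\omega(|I|)\ \text{ for all } I\subset J .$$
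When $\kappa=0$ we say *α-rough*. Section 2 checks that the Weierstrass function
$$w_\omega(x)=\sum_{j\ge0}\omega(2^{-j})\sin(2^jx)$$
is ω-rough on $\mathbb R$.

### 1.3 New results

The Milstein scheme starts at $x_0$ and is given on $[t_k,t_{k+1}]$, with $t_k=k/n$, by
$$dX^n_t=b(X^n_{t_k})\,dt+\Sigma_t\,dW_t,\qquad \Sigma_t=\sigma(X^n_{t_k})+(\nabla\sigma\,\sigma)(X^n_{t_k})(W_t-W_{t_k}).$$

**Theorem 1.** *Let $d,m$ be arbitrary and $\alpha\in(0,1)$. Let $b\in C^\alpha$ and $\sigma\in C^{1+\alpha}$, with $\sigma\sigma^*$ uniformly elliptic. For every $p\ge1$ there is $C$ such that, for all $n$,*
$$\Big\|\sup_{t\le1}|X_t-X^n_t|\Big\|_p\le Cn^{-(1+\alpha)/2}.$$

**Theorem 2.** *Let $d=m=1$ and $\sigma=1$, and let $b$ be ω-rough on some open interval. There is $c>0$ such that, for all $n\geq 1$, every linear-information method of cost at most $n$ satisfies*
$$\mathbb P\big(|X_1-\hat X|\ge c\,n^{-1/2}\omega(n^{-1/2})\big)\ge c .$$

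**Theorem 3.** *Let $d=m=1$, $b=0$ and $\beta\in[1/2,1)$. Let σ be β-rough on $\mathbb R$ with $\inf\sigma>0$. There is $c>0$ such that, for all $n\ge2$,*
$$\mathbb P\big(|X_1-\hat X|\ge c\big)\ge c\,\varepsilon_n$$
*holds*

*(a) for every fixed-node method with $n$ nodes;*

*(b) if $\beta=1/2$, for every adaptive method of cost at most $n$.*

The lower bounds hold for each individual rough coefficient and for every $n$. They have the following consequences.

**The question of [EMY1].** Take $\alpha=s$, $\kappa=1$, and let $b$ be $w_\omega$ times a smooth cutoff. Then $b$ is bounded and integrable. It lies in $W^{s,q}$ for all $q>1$, because $\int_0^1\omega(r)^qr^{-1-sq}dr<\infty$. Theorem 2 gives the error bound $c\,n^{-(1+s)/2}/\log(n+1)$. This is the bound of [EMY1, Theorem 2], now for all adaptive methods and all $s\in(0,1)$.

**Optimality of the Milstein scheme.** Take $\kappa=0$, $\sigma=I$ and $b(x)=(w_\omega(x^1),0,\dots,0)$. Theorem 2 gives the lower bound $cn^{-(1+\alpha)/2}$ even if $W^2,\dots,W^m$ are known for free, since they can be included in $U$. Given these components, all increments and iterated integrals in any Milstein scheme are determined by $mn$ Wiener integrals of $W^1$. Thus $n^{-(1+\alpha)/2}$ is the exact worst-case order in every dimension.

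The exponent $1+\alpha$ for σ cannot be lowered either. The scale function $S$, with $S'=\exp(-2\int_0^\cdot w_\omega)$, is bi-Lipschitz. It transfers Theorem 2 to the driftless equation with $\sigma=S'\circ S^{-1}\in C^{1+\alpha}$.

**A transition at Lipschitz regularity.** For scalar driftless elliptic equations with $\sigma\in C^\beta$, the optimal worst-case $L^p$ error with $n$ fixed nodes has the following order.

| Regularity | Optimal error | Attained by |
|---|---|---|
| $1<\beta<2$ | $n^{-\beta/2}$ | Milstein |
| $1/2<\beta<1$ | $n^{-(\beta-1/2)/p}$ | Euler |
| $\beta=1/2$ | $(\log n)^{-1/p}$ | Euler |

For $p>1$ the exponent jumps at $\beta=1$. For $\beta=1/2$, mean error ε requires $e^{c/\epsilon}$ evaluations of $W$, however they are chosen. For $\beta<1/2$, pathwise uniqueness can fail [B].

**Distributional drift.** Let $\gamma\in(0,1/2)$ and take σ as in Theorem 3 with $\beta=1-\gamma$. Put $\Lambda=\int_0^\cdot 1/\sigma$. Then $V=\Lambda(X)$ solves $dV=b(V)dt+dW$ in the usual scale-function sense, with
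$$b=-\tfrac12(\log\sigma\circ\Lambda^{-1})'\in B^{-\gamma}_{\infty,\infty}.$$
Since Λ is bi-Lipschitz, no fixed-node method approximates $V_1$ in $L^1$ at a rate above $1/2-\gamma$. So the rate $1/2-\gamma/2$ suggested by the experiments in [CIP] does not hold in general.

I do not determine the adaptive rate for $1/2<\beta<1$.

**Sources of ideas.** Resampling Brownian bridges is the coupling-of-noise technique of [MY]. That an everywhere rough diffusion coefficient pushes solutions apart goes back to Barlow [B]. Conditional Gaussianity under adaptive linear information is classical [TWW]. Zvonkin's transformation is used as in [GLL].

**Notation.** Constants, including those in $\lesssim$, never depend on $n$, $N$ or the method. Given $N$, put $h=1/N$ and $t_k=kh$. The *cells* are $I_k=[t_k,t_{k+1}]$, $0\le k<N$, and $\Delta_kW$ is the increment over $I_k$. We write $P_v$ for convolution with the $N(0,v)$ density $p_v$.

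## 2. Blow-ups of rough functions

Put $\alpha'=(1+\alpha)/2<1$. From the definition of ω,
$$\omega(ru\wedge1)\lesssim\omega(r)(u^\alpha+u^{\alpha'})\quad(u>0),\qquad \omega(ru)\ge u^\alpha\omega(r)\quad(1\le u\le1/r).\tag{3}$$
If $f$ is bounded and satisfies the upper oscillation bound, the functions $f_{x,r}(y)=(f(x+ry)-f(x))/\omega(r)$ therefore satisfy
$$|f_{x,r}(y)-f_{x,r}(y')|\lesssim|y-y'|^\alpha+|y-y'|^{\alpha'}.\tag{4}$$
This bound justifies all passages to the limit under Gaussian expectations below.

**Lemma 4.** *Let $f$ be ω-rough on $J$, let $r_i\to0$, and let $x_i$ stay a positive distance from $\mathbb R\setminus J$. A subsequence of $f_{x_i,r_i}$ converges locally uniformly to a function $F$, called a blow-up. The function $F$ is unbounded, and $P_vF$ is not a polynomial for any $v\ge0$.*

*Proof.* Convergence follows from (4) and Arzelà–Ascoli. By (3), $\operatorname{osc}_{[0,R]}F\ge cR^\alpha$ for $R\ge1$. By (4), $F$ grows sublinearly and $P_vF-F$ is bounded. So $P_vF$ is unbounded and sublinear, which no polynomial is. ∎

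We now check that $w=w_\omega$ is rough. The upper bound follows from $\sum_j\omega(2^{-j})\min(2^jr,2)\lesssim\omega(r)$, a consequence of (3). For the lower bound, take a Schwartz function φ such that $\int e^{i\xi y}\varphi(y)dy$ equals 1 at $\xi=1$ and vanishes outside $(1/2,2)$. Then $|\int w_{x,2^{-j}}\varphi|=1/2$. By (4), the region $|y|>R$ contributes at most $1/4$ for a suitable fixed $R$. Hence $\sup_{|y|\le R}|w_{x,2^{-j}}(y)|\ge c$ for all $x$ and $j$, which gives the lower bound.

## 3. Proof of Theorem 1

Let $N=n$, $p\ge2$, $a=\sigma\sigma^*$ and $\delta=h^{(1+\alpha)/2}$. Write $x_r=X^n_{rh}$ for real $r$, and $\mathbb E_k$ for conditional expectation at time $t_k$. For $t\in I_k$, Taylor's formula gives
$$\|X^n_t-x_k\|_p\lesssim\sqrt h,\qquad\|\Sigma_t-\sigma(X^n_t)\|_p\lesssim\delta.\tag{5}$$
Let $G_A$ denote convolution with $N(0,A)$. We need information on the law of a single step only.

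**Lemma 5.** *Let $s\in(0,1]$, and let ψ be continuous with $|\psi(y)|\le1+|y-x|/\sqrt h$. Then*
$$\big|\mathbb E[\psi(x_{k+s})\mid x_k=x]-G_{sha(x)}\psi(x)\big|\lesssim\sqrt h.$$

*Proof.* By mollification we may assume ψ is smooth. Put $\tau=\sqrt{sh}$. Write the Brownian motion on $[t_k,t_k+sh]$, rescaled to $[0,1]$, as $B_u=u\xi+\bar B_u$. Here $\xi\sim N(0,I_m)$ is independent of the bridge $\bar B$. Then
$$\int_0^1B^i\,dB^j=\tfrac12\xi^i\xi^j+\xi^j\!\int_0^1\bar B^i\,du-\xi^i\!\int_0^1\bar B^j\,du+(\text{a function of }\bar B).$$
Using the right inverse $\sigma^*a^{-1}$ of σ, we can write
$$x_{k+s}=x+\tau\sigma(x)\big(\xi+\tau\pi(\xi)\big).$$
Here π is a polynomial map of degree at most two. Its coefficients are bounded by a function $Q\ge1$ of $\bar B$ with $\mathbb EQ\lesssim1$.

Fix $\bar B$ and put $\tilde\psi(z)=\psi(x+\tau\sigma(x)z)$, so that $|\tilde\psi(z)|\lesssim1+|z|$. It suffices to prove
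$$|\mathbb E\tilde\psi(\xi+\tau\pi(\xi))-\mathbb E\tilde\psi(\xi)|\lesssim\tau Q.$$
Let $R=c_0/(\tau Q)$ with $c_0$ small. If $R<1$, the growth bound on $\tilde\psi$ suffices. Otherwise take a cutoff χ supported in $\{|z|<R\}$ and equal to 1 on $\{|z|\le R/2\}$, with $|\nabla\chi|\lesssim1$. The part with weight $1-\chi(\xi)$ contributes $O(1/R)$.

For $\theta\in[0,1]$ let $T_\theta=\mathrm{id}+\theta\tau\pi$. On the support of χ we have $\|\nabla T_\theta-I\|\le1/2$. So $v_\theta=\chi(\nabla T_\theta)^{-1}\pi$ satisfies $|v_\theta|+|\nabla v_\theta|\lesssim Q(1+|z|)^2$. Gaussian integration by parts gives
$$\frac d{d\theta}\mathbb E[\chi(\xi)\tilde\psi(T_\theta\xi)]=\tau\,\mathbb E\big[\tilde\psi(T_\theta\xi)\,(\xi\cdot v_\theta(\xi)-\operatorname{div}v_\theta(\xi))\big]=O(\tau Q).$$
Integrate over θ. ∎

**Lemma 6.** *For $f\in C^\alpha$ and $g\in C^{1+\alpha}$,*
$$\Big\|\sup_{t\le1}\Big|\int_0^tg(X^n_r)\big(f(X^n_r)-f(x_{\lfloor nr\rfloor})\big)dr\Big|\Big\|_p\lesssim\delta.$$

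*Proof.* Call a sequence $(\zeta_k)$ *negligible* if $\|\max_{K\le n}|\sum_{k<K}\zeta_k|\|_p\lesssim n\delta$. Increments of a uniformly bounded sequence are negligible, since $n\delta\ge1$. By the Burkholder–Davis–Gundy (BDG) inequality and $\sqrt n\,h^{\alpha/2}=n\delta$, so is any sequence with $\zeta_k$ known at time $t_{k+1}$ and
$$\|\zeta_k\|_p\lesssim h^{\alpha/2},\qquad\|\mathbb E_k\zeta_k\|_p\lesssim\delta.\tag{6}$$
Replacing $g(X^n_r)$ by $g(x_{\lfloor nr\rfloor})$ and dropping the last incomplete cell costs $O(\delta)$. So it suffices to show that $g(x_k)(f(x_{k+s})-f(x_k))$ is negligible, uniformly in $s\in(0,1]$.

We solve a discrete Poisson equation with frozen covariance. Let $A$ range over a compact convex set of positive definite matrices containing the values of $a$. Let $K_{s,A}$ be the kernel with Fourier transform
$$\frac{1-e^{-sz}}{e^z-1},\qquad z=\tfrac12\,\xi\cdot A\xi .$$
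This function of $z$ is smooth on $[0,\infty)$ and decays exponentially with all derivatives, uniformly in $s$. Hence $K_{s,A}$ and $\partial_AK_{s,A}$ are bounded in the Schwartz space, and $\int K_{s,A}=s$. Define
$$v(x,A)=f(x)-G_{shA}f(x)+\int K_{s,A}(y)\big(f(x+\sqrt h\,y)-f(x)\big)dy .$$
Then
$$|v(x,A)|\lesssim h^{\alpha/2},\qquad |v(x,A)-v(x,A')|\lesssim h^{\alpha/2}|A-A'|.\tag{7}$$
For the second bound, differentiate the kernels in $A$, including the Gaussian one.

The map $f\mapsto v(\cdot,A)$ is convolution with a finite measure. Its multiplier is $\frac{1-e^{-shz}}{1-e^{-hz}}-s$. Therefore
$$(G_{shA}-1)f=(G_{hA}-1)\big(sf+v(\cdot,A)\big).\tag{8}$$
Put $A_k=a(x_k)$ and $\Delta_kf=f(x_{k+1})-f(x_k)$, and define $\zeta_k$ by
$$f(x_{k+s})-f(x_k)=\zeta_k+\big[v(x_{k+1},A_k)-v(x_k,A_k)\big]+s\,\Delta_kf .$$
We multiply by $g(x_k)$ and treat the three terms in turn.

1. Apply Lemma 5 to constant multiples of $h^{-\alpha/2}(f-f(x))$ and $h^{-\alpha/2}v(\cdot,a(x))$. With (8), this gives $|\mathbb E_k\zeta_k|\lesssim\delta$. So $g(x_k)\zeta_k$ satisfies (6).

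2. By (5) and (7), the second term differs by $O(\delta)$ in $L^p$ from the increment of the bounded sequence $g(x_k)v(x_k,A_k)$.

3. Write $g(x_k)\Delta_kf=\Delta_k(gf)-\Delta_kg\,\Delta_kf-f(x_k)\Delta_kg$. The first part telescopes, and the second is $O(\delta)$ in $L^p$. The third satisfies (6), because $g\in C^{1+\alpha}$ gives $|\mathbb E_k\Delta_kg|\lesssim\delta$. ∎

We use the following Schauder estimate [GLL, Section 4 and Appendix A]. For large θ, the equation
$$\tfrac12a:\nabla^2u+b\cdot\nabla u-\theta u=-b$$
has a solution $u\in C^{2+\alpha}$ with $\|\nabla u\|_\infty\le1/2$. Thus $\Phi=\mathrm{id}+u$ is bi-Lipschitz, and
$$d\Phi(X_t)=\theta u(X_t)\,dt+(\nabla\Phi\,\sigma)(X_t)\,dW_t.\tag{9}$$
By Itô's formula, $\Phi(X^n)$ satisfies the same equation with the following additional terms on $I_k$:
$$\nabla\Phi(X^n_t)\big(b(x_k)-b(X^n_t)\big)dt+\tfrac12\big(\Sigma_t\Sigma_t^*-a(X^n_t)\big):\nabla^2\Phi(X^n_t)\,dt+\nabla\Phi(X^n_t)\big(\Sigma_t-\sigma(X^n_t)\big)dW_t .$$
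By Lemma 6 and (5), the running supremum of their integral is $O(\delta)$ in $L^p$. Since $u$ and $\nabla\Phi\,\sigma$ are Lipschitz, the BDG and Gronwall inequalities prove Theorem 1. ∎

## 4. Proof of Theorem 2

We reveal all of $W$ except one Gaussian coefficient per cell. The solution is then approximately a sum of nonlinear functions of these coefficients. We first show that such a sum cannot be learned from few linear measurements.

### 4.1 A Gaussian lemma

**Lemma 7.** *For all $\delta\in(0,1)$ and $M\ge1$ there is $\eta>0$ with the following property. Let $g\sim N(0,I_N)$ and $S=\sum_k\varphi_k(g_k)$, where*
$$\sum_k\mathbb E\varphi_k(g_k)^4\le MN,\qquad \#\big\{k:\ |\mathbb E[\varphi_k(g_k)(g_k^2-1)]|\ge\delta\big\}\ge\delta N .$$
*If $\hat S$ is computed from at most $\eta N$ sequentially chosen inner products $\langle v,g\rangle$, then*
$$\mathbb P(|S-\hat S|\ge\eta\sqrt N)\ge\eta .$$

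*Proof.* By Gram–Schmidt and padding, we may assume there are exactly $\ell=\lfloor\eta N\rfloor$ questions $v_i$ and that they are orthonormal. By induction, the answers $y_i$ are independent standard Gaussians. Moreover, given the σ-field $\mathcal G$ that they generate,
$$g\sim N(\mu,\Pi),\qquad \mu=\sum_iy_iv_i,\quad\Pi=I-\sum_iv_iv_i^* .$$
In particular,
$$\mathbb E\sum_k(\mu_k^2+1-\Pi_{kk})=2\ell.\tag{10}$$

Put $a_k(t,v)=\int\varphi_k(x)p_v''(x-t)\,dx$, so that $a_k(0,1)=\mathbb E[\varphi_k(g_k)(g_k^2-1)]$. After changing the sign of $S$ if necessary, there is a set $\mathcal K$ of at least $\delta N/4$ indices with
$$a_k(0,1)\ge\delta,\qquad \mathbb E\varphi_k(g_k)^4\le2M/\delta .$$
The map $(t,v)\mapsto p_v''(\cdot-t)/p_1$ is continuous at $(0,1)$ with values in $L^2(p_1dx)$. So there is $\rho=\rho(\delta,M)\in(0,1/2)$ such that $a_k(t,v)\ge\delta/2$ whenever $k\in\mathcal K$ and $t^2+|1-v|\le\rho$.

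Let $\mathcal K'=\{k\in\mathcal K:\mu_k^2+1-\Pi_{kk}\le\rho\}$. Let $E$ be the space of vectors in the range of Π that are supported in $\mathcal K'$. By (10), with probability at least $1/2$,
$$\dim E\ge\delta N/4-4\ell/\rho-\ell\ge\delta N/8,$$
provided η is small.

For a unit vector $e\in E$, the variable $\langle e,g\rangle$ is conditionally standard Gaussian, and its conditional covariance with $g_k$ is $e_k$. Gaussian regression gives
$$\mathbb E[S(\langle e,g\rangle^2-1)\mid\mathcal G]=\sum_{k\in\mathcal K'}e_k^2\,a_k(\mu_k,\Pi_{kk})\ge\delta/2.$$
As $e$ runs through an orthonormal basis of $E$, the variables $(\langle e,g\rangle^2-1)/\sqrt2$ are conditionally centred and orthonormal. By Bessel's inequality,
$$\operatorname{Var}(S\mid\mathcal G)\ge\tfrac18\delta^2\dim E .$$

Let $S'$ be a conditionally independent copy of $S$ given $\mathcal G$. Then
$$\mathbb E(S-S')^2\ge\delta^3N/64,\qquad \mathbb E(S-S')^4\le16\,\mathbb E(S-\mathbb ES)^4\lesssim MN^2 .$$
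The Paley–Zygmund inequality gives $\mathbb P(|S-S'|\ge c\sqrt N)\ge c$ with $c=c(\delta,M)$. Since $S-\hat S$ and $S'-\hat S$ have the same law, it suffices to take also $\eta\le c/2$. ∎

### 4.2 Linearisation

Let $N$ be a power of two. Let $g_k$ be the Wiener integral of the normalised Haar function supported on $I_k$. With $e(s)=\min(s,1-s)$, define $w_k$ by
$$h^{-1/2}(W_{t_k+sh}-W_{t_k})=w_k(s)+g_ke(s),\qquad s\in[0,1].$$
All the $w_k$ and $g_k$ are independent. Replace the $g_k$ by independent copies to obtain a Brownian motion $W'$. It agrees with $W$ on the grid, and $g=(g_k)$ is independent of $(W',U)$.

Let $X'$ be the solution driven by $W'$. Put $x_k=X'_{t_k}$ and
$$\psi_k(y)=\int_0^1b_{x_k,\sqrt h}\big(w_k(s)+ye(s)\big)\,ds .$$
By (9), $Y=\Phi(X)$ solves $dY=\mu(Y)dt+\lambda(Y)dW$, where $\mu=\theta u\circ\Phi^{-1}$ and $\lambda=\Phi'\circ\Phi^{-1}$ belong to $C^{1+\alpha}$. Put $Y'=\Phi(X')$ and
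$$A_k=\exp\Big(\lambda'(Y'_{t_k})\Delta_kW+\big(\mu'-\tfrac12\lambda'^2\big)(Y'_{t_k})\,h\Big),\qquad \Gamma_k=\Phi'(x_k)\prod_{j>k}A_j .$$
Both $\Gamma_k$ and the function $\psi_k$ are determined by $W'$.

**Lemma 8.** *There is a $W'$-measurable variable $H$ such that*
$$\Big\|Y_1-H-h\,\omega(\sqrt h)\sum_k\Gamma_k\psi_k(g_k)\Big\|_2\lesssim h^{1/2+\alpha}.$$

*Proof.* Let $Z_k=Y_{t_k}-Y'_{t_k}$, and let $\mathbb E_k$ condition on $(W,W')$ up to time $t_k$. The Euler schemes driven by $W$ and $W'$ agree on the grid. So Theorem 1 gives $\|Z_k\|_4\lesssim h^{(1+\alpha)/2}$.

On $I_k$, let $V$ solve the equation for $Y$, driven by $W$ but started from $Y'_{t_k}$. Then
$$Z_{k+1}=(Y-V)_{t_{k+1}}+(V-Y')_{t_{k+1}}.$$

*First term.* The difference $D=Y-V$ solves $dD=D(\bar\mu_t\,dt+\bar\lambda_t\,dW)$. Here $\bar\mu_t$ and $\bar\lambda_t$ are the averages of $\mu'$ and $\lambda'$ between $V_t$ and $Y_t$. Thus $D_{t_{k+1}}=Z_k\mathcal E_k$, where $\mathcal E_k$ is the corresponding stochastic exponential.

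These coefficients are bounded. In every conditional $L^p$ norm they differ from $\mu'(Y'_{t_k})$ and $\lambda'(Y'_{t_k})$ by $O(\epsilon_k)$, where $\epsilon_k=|Z_k|^\alpha+h^{\alpha/2}$. Subtracting the linear equations for the two exponentials and applying Gronwall's inequality gives
$$\mathbb E_k|\mathcal E_k-A_k|^2\lesssim h\epsilon_k^2,\qquad|\mathbb E_k(\mathcal E_k-A_k)|\lesssim h\epsilon_k .$$
Also $\|Z_k\epsilon_k\|_2\lesssim h^{1/2+\alpha}$.

*Second term.* Let
$$T_k=\int_{I_k}\big(b(x_k+W_t-W_{t_k})-b(x_k)\big)dt=h\,\omega(\sqrt h)\,\psi_k(g_k),$$
and define $T_k'$ in the same way from $W'$. Both are $O(h^{1+\alpha/2})$ in every $L^p$. Within a cell the drift moves a solution by $O(h)$, and $\Delta_kW=\Delta_kW'$. Hence
$$\Phi^{-1}(V_{t_{k+1}})-X'_{t_{k+1}}=T_k-T_k'+O(h^{1+\alpha}).$$
Since $\Phi'$ is Lipschitz,
$$(V-Y')_{t_{k+1}}=\Phi'(x_k)(T_k-T'_k)+R_k,\qquad \|R_k\|_2\lesssim h^{1+\alpha}.$$
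Moreover $\mathbb E_kR_k=0$, because $(V_{t_{k+1}},T_k)$ and $(Y'_{t_{k+1}},T'_k)$ have the same conditional law.

*Summation.* We have shown that $Z_{k+1}=A_kZ_k+\Phi'(x_k)(T_k-T_k')+r_k$, with
$$\|r_k\|_2\lesssim h^{1+\alpha},\qquad\|\mathbb E_kr_k\|_2\lesssim h^{3/2+\alpha}.$$
So $Z_N=\sum_k\Gamma_k(T_k-T_k')+\rho_N$, where $\rho_0=0$ and $\rho_{k+1}=A_k\rho_k+r_k$. The conditional mean of $A_k$ is $1+O(h)$ and its conditional variance is $O(h)$. Splitting $\rho_{k+1}$ into its conditional mean and its centred part gives
$$\mathbb E\rho_{k+1}^2\le(1+Ch)\,\mathbb E\rho_k^2+Ch^{-1}\|\mathbb E_kr_k\|_2^2+C\|r_k\|_2^2 .$$
Therefore $\mathbb E\rho_N^2\lesssim h^{1+2\alpha}$. Take $H=Y'_1-\sum_k\Gamma_kT'_k$. ∎

### 4.3 Nondegeneracy and conclusion

Let $b$ be rough on $J$, and fix a compact interval $J'\subset J$ of positive length. For a standard Gaussian ξ, put
$$\mathfrak a(f,w)=\int_0^1\mathbb E\big[f(w(s)+\xi e(s))(\xi^2-1)\big]ds=\int_0^1e(s)^2\,(P_{e(s)^2}f)''(w(s))\,ds .$$
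We claim that there is $\delta_0>0$ such that, for all $x\in J'$ and all small $r$,
$$\mathbb P\big(|\mathfrak a(b_{x,r},w_0)|\ge\delta_0\big)\ge\delta_0.\tag{11}$$

Otherwise some blow-up $F$ satisfies $\mathfrak a(F,w_0)=0$ almost surely. By continuity, $\mathfrak a(F,\cdot)$ vanishes on the support of the law of $w_0$. This support consists of all continuous paths with $w(0)=0$ and $w(1)=2w(1/2)$. By bounded convergence, $\mathfrak a(F,\cdot)$ also vanishes on every path $y\mathbf 1_{(s_1,s_2)}$. Comparing with $y=0$ shows that $(P_{e(s)^2}F)''(y)$ does not depend on $y$, for $0<s<1$. So $P_{1/4}F$ is a polynomial, contradicting Lemma 4. This proves (11).

By Girsanov's theorem, $\mathbb P(x_k\in J')\ge c$ for $k\ge N/2$. Also $w_k$ is independent of $x_k$. So for large $N$, the number of $k$ with $|\mathfrak a(b_{x_k,\sqrt h},w_k)|\ge\delta_0$ has mean at least $2c_1N$, for some $c_1>0$. This number is at most $N$, so it is at least $c_1N$ with probability at least $c_1$.

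By Doob's inequality, $\max_k|\log\Gamma_k|$ is bounded in $L^2$. By (4), $\sum_k\mathbb E\psi_k(g_k)^4\lesssim N$. Hence, on a $W'$-measurable event of probability at least $c_1/2$, the functions $\varphi_k=\Gamma_k\psi_k$ satisfy the hypotheses of Lemma 7 with fixed $\delta$ and $M$. Let η be the resulting constant.

Take a method of cost at most $n$, and choose the power of two $N\in[Kn,2Kn)$. Stopping the method after $\lfloor\eta N\rfloor$ questions changes its output with probability at most $1/(\eta K)$. Given $(W',U)$, each question asks for a known affine function of $g$. We apply Lemma 7 conditionally, with $\hat S=(\Phi(\hat X)-H)/(h\omega(\sqrt h))$ for the stopped method. Lemma 8 and Chebyshev's inequality then give
$$\mathbb P\Big(|Y_1-\Phi(\hat X)|\ge\tfrac\eta2\sqrt h\,\omega(\sqrt h)\Big)\ge\frac{c_1\eta}2-\frac1{\eta K}-\frac{Ch^{2\alpha}}{\eta^2\omega(\sqrt h)^2}.$$
The last term tends to zero with $h$. For a large fixed $K$, the right side is therefore at least $c_1\eta/4$ for all $n$. Since Φ is Lipschitz, Theorem 2 follows from (3). ∎

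## 5. Proof of Theorem 3(a)

Let $N$ be a multiple of 8. The path $W$ consists of its grid values and independent Brownian bridges on the cells. Fix a set of at least $7N/8$ cells, called *free*. Let $\tilde W$ be obtained by independently resampling the bridges on the free cells, and let $\tilde X$ be the solution driven by $\tilde W$.

**Proposition 9.** *There are $R,c>0$ such that, for all large $N$ and every choice of free cells,*
$$\mathbb P(|X_1-\tilde X_1|>R)\ge c\,\varepsilon_N .$$

This implies part (a). Take $N$ to be a large fixed multiple of $8n$, and let the free cells be those with no node in their interior. The method has the same output for $W$ and $\tilde W$. Hence $2\,\mathbb P(|X_1-\hat X|>R/2)\ge c\varepsilon_N$.

To prove the proposition, put $Z_k=X_{t_k}-\tilde X_{t_k}$. This is a martingale for the filtration of $(W,\tilde W)$ at grid times. We bound its fluctuations from below at every scale, and then run the Yamada–Watanabe argument in reverse. Define
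$$\zeta(x)=\int_0^h\big(\sigma(x+\sigma(x)W_t)-\sigma(x)\big)dW_t .$$

**Lemma 10.** *There are $c>0$, $\rho\in(0,1/2]$ and a power of two $K$ such that, for large $N$,*
$$\mathbb E\operatorname{Var}(\zeta(x)\mid W_h)\ge c\,h^{1+\beta}\qquad\text{for all }x,\tag{12}$$
*and the following hold conditionally on $X_{t_k}=x$, $\tilde X_{t_k}=\tilde x$.*

*(i) If $|x-\tilde x|\le r$ and $jh\le r^2$, then $\|Z_{k+j}-Z_k\|_4\lesssim r^{1+\beta}$.*

*(ii) If $r/2\le|x-\tilde x|\le r$, $jh=r^2$ and $K\sqrt h\le r\le\rho$, then $\|Z_{k+j}-Z_k\|_2\ge c\,r^{1+\beta}$.*

*(iii) If cell $k$ is free, then $\|Z_{k+1}-Z_k\|_2\ge c\,h^{(1+\beta)/2}$.*

*Proof.* Shift time so that $k=0$. Let $B$ be a standard Brownian motion.

(i) Apply the BDG inequality to each solution in its own filtration. For $t\le r^2$ this gives, in $L^4$,
$$X_t=x+\sigma(x)W_t+O(r^{1+\beta}),\qquad\tilde X_t=\tilde x+\sigma(x)\tilde W_t+O(r^{1+\beta}).\tag{13}$$
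Since $W=\tilde W$ on the grid, (i) follows.

(ii) Freezing both integrands on each cell gives, in $L^2$,
$$Z_j-Z_0=\sum_{i<j}\big(\sigma(X_{t_i})-\sigma(\tilde X_{t_i})\big)\Delta_iW+O(rh^{\beta/2}).$$
The summands are orthogonal. Insert (13), replace $W_{t_i}$ by $W_t$ for $t\in I_i$, and rescale. With $v=(\tilde x-x)/r$, the triangle inequality in $L^2(dt\otimes\mathbb P)$ gives
$$\frac{\|Z_j-Z_0\|_2}{r^{1+\beta}}\ge\Big(\int_0^1\mathbb E\big|\sigma_{x,r}(\sigma(x)B_s)-\sigma_{x,r}(v+\sigma(x)B_s)\big|^2ds\Big)^{1/2}-CK^{-\beta}-Cr^{\beta^2}.$$
The first term is bounded below, uniformly in $x$, in $1/2\le|v|\le1$ and in small $r$. Otherwise some blow-up would be periodic, hence bounded, contradicting Lemma 4. Now choose $K$ large and ρ small.

*Proof of (12).* By scaling,
$$h^{-(1+\beta)/2}\zeta(x)=\int_0^1\sigma_{x,\sqrt h}(\sigma(x)B_s)\,dB_s .$$
If (12) fails, there are a blow-up $F$ and a number $\varsigma>0$ such that $\int_0^1F(\varsigma B_s)dB_s=H(B_1)$ for some square-integrable function $H$ of $B_1$. Uniqueness of the martingale representation gives $F(\varsigma y)=\partial_yP_{1-s}H(y)$ for all $y$ and $0<s<1$. So $F(\varsigma\,\cdot)$ is a time-independent solution of the heat equation. It is therefore affine, contradicting Lemma 4.

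(iii) The variables $X_h$ and $\tilde X_h$ are conditionally independent given $W_h$. Hence
$$\|Z_1-Z_0\|_2^2\ge\mathbb E\operatorname{Var}(X_h\mid W_h).$$
By (13), $X_h=x+\sigma(x)W_h+\zeta(x)+O(h^{(1+\beta+\beta^2)/2})$ in $L^2$. Now use (12). ∎

*Proof of Proposition 9.* Put $\ell_k=\mathbb E|Z_k|$, which is nondecreasing in $k$. Let $r_i=2^iK\sqrt h$, and consider only those $i$ with $r_i\le\rho$. Define
$$D_0=\{|z|\le r_0\},\qquad D_i=\{r_{i-1}<|z|\le r_i\}\quad(i\ge1).$$
These sets cover $\{|z|\le\rho/2\}$.

*Step 1: occupation times.* The convex function $\phi_r(z)=\sqrt{r^2+z^2}-r$ satisfies $0\le\phi_r(z)\le|z|$, and $\phi_r''\ge c/r$ on $[-2r,2r]$. If $|z|\le r$ and Δ is centred, then
$$\mathbb E\phi_r(z+\Delta)-\phi_r(z)\ge\frac cr\,\mathbb E\big[\Delta^2\mathbf 1_{|\Delta|\le r}\big]\ge\frac cr\big(\mathbb E\Delta^2-r^{-2}\mathbb E\Delta^4\big).$$
Decrease ρ and increase $N$ if necessary. Lemma 10 on the event $\{Z_k\in D_i\}$, and Jensen's inequality off it, give
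$$\mathbb E\phi_{r_i}(Z_{k+j_i})-\mathbb E\phi_{r_i}(Z_k)\ge c\,r_i^{1+2\beta}\,\mathbb P(Z_k\in D_i)\qquad(k\text{ free}).$$
Here $j_0=1$, and $j_i=r_i^2/h\le N/4$ for $i\ge1$.

The left side is nonnegative for every $k$. For $k_*\le3N/4$, its sum over $k<k_*$ telescopes to at most $j_i\,\ell_{k_*+N/4}$. Hence
$$h\sum_{k<k_*,\ k\text{ free}}\mathbb P(Z_k\in D_i)\lesssim r_i^{1-2\beta}\,\ell_{k_*+N/4}.\tag{14}$$

*Step 2: the first moment.* Take $k_*=N/4$. At least $N/8$ of the indices $k<k_*$ are free. Sum (14) over $i$, and use $\mathbb P(|Z_k|>\rho/2)\le2\ell_k/\rho$ for the remaining region. This gives
$$\tfrac18\lesssim\ell_{N/2}\Big(1+\sum_ir_i^{1-2\beta}\Big)\lesssim\frac{\ell_{N/2}}{\varepsilon_N}.$$
For the last inequality, the sum is $O(h^{1/2-\beta})$ if $\beta>1/2$, and it has $O(\log N)$ terms equal to 1 if $\beta=1/2$. Thus $\ell_{N/2}\ge c_2\varepsilon_N$ for some $c_2>0$.

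*Step 3: errors of order one.* The Euler schemes for $W$ and $\tilde W$ agree at time 1. By (2),
$$\ell_N+\mathbb EZ_N^2\lesssim\varepsilon_N .$$
Let $R\le1$. Use (14) with $k_*=3N/4$ and the bound $r\wedge R\le r^\beta R^{1-\beta}$:
$$h\sum_{k<3N/4,\ k\text{ free}}\mathbb E(|Z_k|\wedge R)\lesssim\ell_N\Big(R+R^{1-\beta}\sum_ir_i^{1-\beta}\Big)\lesssim R^{1-\beta}\varepsilon_N .$$
At least $N/8$ indices in $[N/2,3N/4)$ are free. So for a small fixed $R$, one of them satisfies $\mathbb E(|Z_k|\wedge R)\le c_2\varepsilon_N/2$. For this $k$, convexity gives
$$\mathbb E(|Z_N|-R)_+\ge\mathbb E(|Z_k|-R)_+=\ell_k-\mathbb E(|Z_k|\wedge R)\ge c_2\varepsilon_N/2 .$$
By Cauchy–Schwarz,
$$\mathbb P(|Z_N|>R)\ge\frac{(c_2\varepsilon_N/2)^2}{\mathbb EZ_N^2}\ge c\,\varepsilon_N .\qquad∎$$

## 6. Proof of Theorem 3(b)

Let $\beta=1/2$. We show that, on a much finer grid, the few cells inspected by an adaptive method have almost no influence on $X_1$.

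Let $q=K'n^2$, with $K'$ a large even constant, and put $N=q^{48}$ and $L=q^8=N^{1/6}$. Write $X_1(\cdot)$ for the solution as a function of the driving path.

**Hybrid paths.** Give the method all grid values for free, and let each question reveal the entire bridge $B_k$ of its cell. After truncation and padding, it inspects exactly $q$ distinct cells $k_1,\dots,k_q$. Truncation changes the output with probability at most $n/q\le q^{-1/2}$.

Let $\mathcal H_j$ be generated by $U$, the grid values and the first $j$ inspected bridges. Then $k_j$ is $\mathcal H_{j-1}$-measurable. Given $\mathcal H_j$, the uninspected bridges are independent Brownian bridges.

Let $\tilde B_k$ be independent copies of the bridges. Define $W^j$ to have the grid values of $W$, the bridges $B_k$ on the cells $k_1,\dots,k_j$, and the bridges $\tilde B_k$ elsewhere. Then:

- each $(U,W^j)$ has the law of $(U,W)$;
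- $W^0$ is the path $\tilde W$ of Proposition 9, with all cells free;
- the truncated method has the same output for $W$ and $W^q$.

We will prove that
$$\mathbb E|X_1(W^{j-1})-X_1(W^j)|\lesssim q^{-2},\qquad1\le j\le q.\tag{15}$$
Summing gives $\mathbb E|X_1(W^0)-X_1(W^q)|\lesssim1/q$. Proposition 9 and Markov's inequality then yield
$$2\,\mathbb P(|X_1-\hat X|>R/4)\ge\frac c{\log N}-\frac Cq-\frac2{\sqrt q}.$$
For large $K'$ the right side is at least $c'/\log n$, which proves (b).

**Reduction to one cell.** Let $X^k$ be the solution driven by $W$ with only the bridge $B_k$ replaced by $\tilde B_k$. Conditioning on $\mathcal H_{j-1}$ shows that the left side of (15) equals $\mathbb E|X_1-X_1^{k_j}|$.

By pathwise uniqueness, two solutions with the same noise keep their order. They are also martingales, so their $L^1$ distance is constant in time. This has two consequences.

First, $\mathbb E|X_1-X^k_1|=\mathbb E|X_{t_{k+1}}-X^k_{t_{k+1}}|\lesssim h^{3/4}$ by (13). So the event $\{k_j<L\}$ contributes $O(Lh^{3/4})=O(q^{-2})$.

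Second, there is a nondecreasing random function $\Psi_k$, determined by the increments of $W$ after $t_{k+1}$, such that almost surely
$$X_1=\Psi_k(X_{t_{k+1}}),\qquad X_1^k=\Psi_k(X^k_{t_{k+1}}).$$
To construct $\Psi_k(x)$, take the infimum of the terminal values over rational starting points above $x$. The two identities follow by rounding the random starting point upwards and using the constancy of the $L^1$ distance.

Say that $y$ *separates* two numbers if exactly one of them exceeds $y$. It suffices to prove, uniformly in $y$, that
$$\mathbb P\big(k_j\ge L,\ y\text{ separates }X_1\text{ and }X_1^{k_j}\big)\lesssim q^{-3}.\tag{16}$$
Indeed, the integral of the left side over $y$ is $\mathbb E[|X_1-X_1^{k_j}|;\,k_j\ge L]$. By (16), the range $|y-x_0|\le q$ contributes $O(q^{-2})$. The remaining range contributes at most $2\,\mathbb E(|X_1-x_0|-q)_+\lesssim q^{-2}$.

**Approximation by a sum.** Fix a deterministic $k\ge L$, and call the cells $k-L,\dots,k-1$ its *window*. Let $\bar X$ be the continuous Euler scheme started at time $t_{k-L}$ from $X_{t_{k-L}}$. Its grid values do not depend on the bridges in the window. Put
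$$\zeta_i=\int_{I_i}\big(\sigma(\bar X_t)-\sigma(\bar X_{t_i})\big)dW_t,\qquad S_k=\bar X_{t_{k+1}}+\sum_{i=k-L}^{k-1}\zeta_i .$$
For $p\ge2$, let $u$ be the supremum of $\|X_t-\bar X_t\|_p$ over $[t_{k-L},t_{k+1}]$. The BDG inequality gives $u\lesssim\sqrt{Lh}\,(u^{1/2}+h^{1/4})$. Since $Lh=h^{5/6}$, this implies $u\lesssim h^{2/3}$. Consequently,
$$\|X_{t_{k+1}}-S_k\|_p\le\|\zeta_k\|_p+\Big\|\int_{t_{k-L}}^{t_{k+1}}\big(\sigma(X_t)-\sigma(\bar X_t)\big)dW_t\Big\|_p\lesssim h^{3/4}+h^{5/12}h^{1/3}\lesssim h^{3/4}.$$
The same bound holds for $X^k_{t_{k+1}}-S_k$, because $S_k$ does not involve $B_k$. Take $p=52$ and a union bound over $k$. Outside an event of probability $O(Nq^{-52})=O(q^{-4})$, both $X_{t_{k+1}}$ and $X^k_{t_{k+1}}$ lie within $qh^{3/4}$ of $S_k$, for all $k\ge L$.

Let $\tau_k=\inf\{x:\Psi_k(x)>y\}$. If $y$ separates $X_1$ and $X_1^k$, then $\tau_k$ lies between $X_{t_{k+1}}$ and $X^k_{t_{k+1}}$. Outside the exceptional event, this forces
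$$|S_k-\tau_k|\le qh^{3/4}.\tag{17}$$

**Anti-concentration.** Each $\zeta_i$ is a function of $\bar X_{t_i}$, $\Delta_iW$ and $B_i$. Let $\zeta_i'$ be the same function with $B_i$ resampled. By (12), the bound $\|\zeta(x)\|_4\lesssim h^{3/4}$ and the Paley–Zygmund inequality, there is $c_3>0$ such that
$$\mathbb P\big(|\zeta_i-\zeta_i'|>c_3h^{3/4}\,\big|\,W|_{[0,t_i]}\big)\ge2c_3 .$$
Call $i$ *good* if the probability of this event, given $(\bar X_{t_i},\Delta_iW)$, is at least $c_3$. For good $i$, the conditional law of $\zeta_i$ gives mass at most $\sqrt{1-c_3}$ to every interval of length $c_3h^{3/4}$.

Given the past, each $i$ is good with probability at least $c_3$. By Azuma's inequality, every window contains at least $c_3L/2$ good indices, outside an event of probability at most $Ne^{-cL}\lesssim q^{-3}$.

We use the Kolmogorov–Rogozin inequality [R]. It states that if each of $l$ independent variables gives mass at most $1-c$ to every interval of length λ, then their sum gives mass at most $C(cl)^{-1/2}$ to every such interval.

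On the event $\{k_j=k\}$, condition on $\mathcal H_{j-1}$ and on all bridges outside the window of $k$. This fixes $\tau_k$, the grid values of $\bar X$, and the set of good indices. The $\zeta_i$ of the uninspected cells in the window remain independent, with the conditional laws just described.

If the window has at least $c_3L/2$ good indices, then at least $c_3L/2-q\ge c_3L/4$ of them are uninspected. The range in (17) is covered by $O(q)$ intervals of length $c_3h^{3/4}$. So the conditional probability of (17) is $O(q/\sqrt L)=O(q^{-3})$. Summing over the disjoint events $\{k_j=k\}$ and adding the two exceptional events proves (16). This completes the proof of Theorem 3. ∎
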